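\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mod}{\mathcal{M}\mathrm{od}}
\newcommand{\PMod}{\mathcal{P}\mathcal{M}\mathrm{od}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Geometric representations of the braid groups:\\ a short proof of Castel's theorem}
\author{Claude}
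\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\head{Abstract:}
Castel proved that for $n\geqslant 6$, a homomorphism from the braid group $\B_n$ to the pure mapping class group of a surface of genus at most $n/2$ is cyclic or is a transvection of a monodromy homomorphism. We give a short proof that treats all these values of $n$, and any number of boundary components, at once. One lemma of symplectic linear algebra, combined with the Lefschetz formula, shows that the quotient of two commuting standard generators is sent to a multitwist. A second use of the Lefschetz formula produces the chain of curves.

\head{Keywords:} braid group, mapping class group, multitwist, symplectic representation, Lefschetz number.

\head{AMS Subject Classification:} Primary 20F36, 57K20. Secondary 57M07.

\section{Introduction}

The classification of homomorphisms from braid groups to mapping class groups of small genus is due to Castel [Ca], who derived from it a series of rigidity results for braid groups, Artin groups and mapping class groups. Chen and Mukherjea [ChMu] later found a second proof, which allows a larger genus but requires at least $26$ strands. To our knowledge, Castel's long argument has remained the only one covering every $n\geqslant 6$. The aim of this paper is to replace it by a short one.

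\subsection{The objects}

\head{Surfaces and curves.}
Throughout, $\Sigma=\Sigma_{g,b}$ is a compact connected oriented surface of genus $g$ with $b\geqslant 0$ boundary components, and $\chi(\Sigma)<0$. A \emph{curve} is the isotopy class of a simple closed curve which neither bounds a disc nor is parallel to the boundary. Two curves \emph{cross} if their geometric intersection number $I$ is nonzero. A \emph{chain of length $k$} is a sequence of curves $(a_1,\dots,a_k)$ with $I(a_i,a_j)=1$ for $|i-j|=1$ and $I(a_i,a_j)=0$ otherwise. For $k\geqslant 4$ these conditions force the $a_i$ to be distinct.

\head{Mapping class groups.}
We write $\Mod(\Sigma)$ for the group of orientation-preserving diffeomorphisms up to isotopy, and $\PMod(\Sigma)$ for the subgroup preserving each boundary component. Requiring diffeomorphisms and isotopies to fix the boundary pointwise gives the group $\Mod(\Sigma,\partial\Sigma)$. The Dehn twist along $a$ is $T_a$.

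\head{Homomorphisms from the braid group.}
The group $\B_n$ has generators $\tau_1,\dots,\tau_{n-1}$ and relations $\tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1}$ and $\tau_i\tau_j=\tau_j\tau_i$ for $|i-j|\geqslant 2$. A homomorphism is \emph{cyclic} if its image is cyclic; by the braid relation, this means that all the $\tau_i$ have the same image. A chain $(a_1,\dots,a_{n-1})$ and a sign $\varepsilon=\pm1$ define the \emph{monodromy homomorphism} $\tau_i\mapsto T_{a_i}^{\varepsilon}$. Its \emph{transvections} are the homomorphisms $\tau_i\mapsto T_{a_i}^{\varepsilon}W$, where $W$ commutes with every $T_{a_i}$, that is, fixes every $a_i$.

\subsection{The main theorems}

\begin{mainthm}[Castel]\label{thm:main}
Let $n\geqslant 6$, $g\leqslant n/2$ and $b\geqslant 0$. Every homomorphism $\rho:\B_n\to\PMod(\Sigma_{g,b})$ is cyclic or is a transvection of a monodromy homomorphism. Homomorphisms of the second kind exist exactly when $g\geqslant n/2-1$.
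\end{mainthm}

\begin{mainthm}[Castel]\label{thm:boundary}
The same statement holds for homomorphisms $\B_n\to\Mod(\Sigma,\partial\Sigma)$.
\end{mainthm}

\subsection{Comparison with earlier proofs}

Put $A_i=\rho(\tau_i)$. Both [Ca] and [ChMu] proceed by determining the possible configurations of the canonical reduction systems of the $A_i$. This calls for separate treatments of periodic, pseudo-Anosov and reducible generators, for bounds on finite groups acting on surfaces, and for theorems of Artin or Lin on permutation representations of $\B_n$. In [Ca] it also leads to exceptional configurations for small $n$, which have to be excluded one at a time.

We study the single element $A_1A_3^{-1}$, which is unchanged by transvection, and we study it mostly through homology. None of the ingredients just listed is needed, and there is no reduction to closed surfaces or to even $n$. Beyond elementary surface topology, we use Nielsen--Thurston theory, the Lefschetz formula, and Coxeter's theorem that $\B_4$ becomes finite when the cubes of its generators are killed. We do not reach the larger genus range that [ChMu] obtains for $n\geqslant 26$.

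\head{Borrowed ideas.}
The permutation of the odd generators by conjugation, the resulting binomial count, the use of elements $\tau_i\tau_j^{-1}$, and the attention paid to reduction curves that cross all come from [Ca]. The first of these became the theory of totally symmetric sets of Kordek and Margalit [KoMa], studied for matrices by Caplinger and Salter [CpSa]. Comparing eigenspaces of commuting generators is a standard device, see [Fo] and [Kz], and Corollary \ref{cor:unitary} also follows from Formanek's classification [Fo]. The progression from roots of multitwists to multitwists to Dehn twists is that of Aramayona and Souto [ArSo], whose source group is a mapping class group. Proposition \ref{prop:criterion} is a topological form of the stable reduction criterion of Deligne and Mumford [DeMu], and its proof extends the usual proof that the Torelli group is torsion-free [FaMa]. Proposition \ref{prop:braided} is De Pool's theorem on braided multitwists [DP] under a mild extra hypothesis. His proof is a case analysis based on intersection formulas; ours is a trace computation. That computation, Lemma \ref{lem:key} and its use in Sections \ref{sec:pA} and \ref{sec:unipotent} are, as far as we know, new.

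\subsection{Outline}

Section \ref{sec:monodromy} settles the existence statement and reduces Theorem \ref{thm:boundary} to Theorem \ref{thm:main}. Section \ref{sec:linear} contains the lemma of linear algebra. It is applied in Section \ref{sec:pA} to show that a power of $A_1A_3^{-1}$ is a multitwist, and in Section \ref{sec:unipotent} to show that $A_1A_3^{-1}$ is unipotent on homology. In Section \ref{sec:lefschetz} we deduce that $A_1A_3^{-1}$ is itself a multitwist, and we describe multitwists satisfying the braid relation. Section \ref{sec:end} completes the proof. The classical results we quote, and the vocabulary attached to them, are in the appendix.

\section{Monodromy homomorphisms and Theorem \ref{thm:boundary}}\label{sec:monodromy}

Both arguments in this section are elementary and are essentially those of [Ca].

\begin{lem}[Room for chains]\label{lem:chains}
Let $n\geqslant 6$. If $\Sigma$ contains $m$ chains of length $n-1$, and curves from different chains never cross, then $m(n-2)\leqslant 2g$. A chain of length $n-1$ exists if and only if $g\geqslant n/2-1$.
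\end{lem}

\begin{proof}
The matrix of algebraic intersection numbers of all these curves has rank at most $2g$. It is block diagonal, with $m$ tridiagonal blocks of size $n-1$ whose entries next to the diagonal are $\pm1$. Each block has rank at least $n-2$. Conversely, a surface of genus $g\geqslant n/2-1$ contains the standard chain of length $2g+1\geqslant n-1$.
\end{proof}

This proves the existence statement in both theorems.

\begin{proof}[Proof of Theorem \ref{thm:boundary}, assuming Theorem \ref{thm:main}]
The surjection $\Mod(\Sigma,\partial\Sigma)\to\PMod(\Sigma)$ has central kernel, generated by the boundary twists. By Theorem \ref{thm:main}, a homomorphism $\B_n\to\Mod(\Sigma,\partial\Sigma)$ therefore has the form $\tau_i\mapsto T_iWZ_i$ with $Z_i$ central, where either all $T_i$ equal $1$, or $T_i=T_{a_i}^\varepsilon$ for a chain whose curves are fixed by $W$. In both cases the $T_i$ satisfy the braid relations and commute with $W$. Hence $Z_i^2Z_{i+1}=Z_iZ_{i+1}^2$, so the $Z_i$ are all equal and can be absorbed into $W$.
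\end{proof}

\section*{Proof of Theorem \ref{thm:main}}

\head{Standing notation.}
\begin{itemize}
\item $n\geqslant 6$, $r=\lfloor n/2\rfloor\geqslant 3$, and $\Odd=\{1,3,\dots,2r-1\}$, a set with $r$ elements.
\item $\Sigma$ has genus $g\leqslant r$, $\rho:\B_n\to\PMod(\Sigma)$ is a homomorphism, and $A_i=\rho(\tau_i)$.
\item $\overline\Sigma$ is obtained by capping the boundary components of $\Sigma$ with discs. The group $\B_n$ acts through $\rho$ on $H=H_1(\overline\Sigma;\RR)$, preserving the intersection form.
\end{itemize}

\head{Symmetries of the generators.}
The $\tau_i$ are half-twists along arcs in a punctured disc, and $\B_n$ is transitive on ordered $k$-tuples of disjoint arcs. This gives the first two of the following standard facts.
\begin{itemize}
\item[(B1)] For $|i-j|\geqslant 2$, the pair $(\tau_i,\tau_j)$ is simultaneously conjugate to $(\tau_1,\tau_3)$.
\item[(B2)] Every permutation of $\{\tau_i: i\in\Odd\}$ is induced by a conjugation in $\B_n$.
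\item[(B3)] The element $\delta=\tau_1\cdots\tau_{n-1}$ conjugates $\tau_i$ to $\tau_{i+1}$ for $i\leqslant n-2$.
\end{itemize}

\head{Equivariant families.}
A family $(x_1,\dots,x_{n-1})$ in a $\B_n$-set is \emph{equivariant} if $\gamma\tau_i\gamma^{-1}=\tau_j$ implies $\gamma x_i=x_j$. In particular $\tau_i$ fixes $x_i$. Any object canonically attached to $\tau_i$ gives such a family.
\begin{itemize}
\item[(B4)] If an equivariant family has $x_1=x_3$, then it is constant and its value is fixed by $\B_n$.
\end{itemize}
Indeed, (B1) gives $x_1=x_j$ for $j\geqslant 3$ and $x_2=x_4$, and the common value is fixed by every $\tau_i$. For example, $\rho$ is cyclic as soon as $A_1=A_3$.

\section{Symplectic representations of $\B_n$ of small dimension}\label{sec:linear}

A subspace $E$ of a symplectic space $(V,\omega)$ is \emph{symplectic} if $V=E\oplus E^\perp$. It then has even dimension, and its \emph{projector} is the projection onto $E$ along $E^\perp$.

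\begin{lem}[Key lemma]\label{lem:key}
Let $\B_n$ act linearly on a real or complex symplectic space $(V,\omega)$ of dimension at most $2r$, preserving $\omega$. Let $(E_i)$ be an equivariant family of symplectic subspaces, with projectors $p_i$. If $p_1$ and $p_3$ commute, then the family is constant.
\end{lem}

\begin{proof}
By (B1), the $p_i$ with $i\in\Odd$ commute. So $V$ is the orthogonal direct sum of the subspaces
\[
V_X=\bigcap_{i\in X}E_i\ \cap\bigcap_{i\in\Odd\smallsetminus X}E_i^\perp\qquad(X\subset\Odd),
\]
which are therefore symplectic. By (B2), $\dim V_X$ depends only on $|X|$.

Suppose that the family is not constant. Then $E_1\neq E_3$ by (B4), so $V_X\neq0$ for some $X$ with $0<|X|<r$. We get $2\binom{r}{|X|}\leqslant\dim V\leqslant 2r$. Hence $|X|$ is $1$ or $r-1$, and the $r$ summands with this value of $|X|$ are planes which span $V$. Replacing every $E_i$ by $E_i^\perp$ if necessary, we may assume that $|X|=1$. Then the $E_i$ are planes, and
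\[
V=E_1\oplus E_3\oplus\dots\oplus E_{2r-1}
\]
is an orthogonal sum. By (B1), $E_i\perp E_j$ whenever $|i-j|\geqslant 2$. In particular
\[
E_2\subset E_1\oplus E_3,\qquad E_4\subset E_3\oplus E_5,\qquad E_2\perp E_4 .
\]
For a basis $u,v$ of $E_2$ we have $0\neq\omega(u,v)=\omega(p_1u,p_1v)+\omega(p_3u,p_3v)$. So $\omega$ pairs $E_2$ nondegenerately with $E_1$ or with $E_3$. By (B3) it pairs $E_i$ nondegenerately with $E_{i+1}$ for every $i$, whence $p_3(E_2)=p_3(E_4)=E_3$. But $\omega(p_3u,p_3v)=\omega(u,v)=0$ for all $u\in E_2$ and $v\in E_4$. Thus $\omega$ vanishes on $E_3$, a contradiction.
\end{proof}

\begin{cor}[Small unitary representations]\label{cor:unitary}
Every unitary representation of $\B_n$ of complex dimension at most $r$ is cyclic.
\end{cor}

\begin{proof}
Take for $\omega$ the imaginary part of the Hermitian product. For $\lambda\in\CC$, the subspace $\ker(\tau_i-\lambda)$ is symplectic and its projector is a complex polynomial in $\tau_i$. By Lemma \ref{lem:key}, this subspace does not depend on $i$. As the $\tau_i$ are diagonalizable, they all act in the same way.
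\end{proof}

\section{A power of $A_1A_3^{-1}$ is a multitwist}\label{sec:pA}

As in the appendix, $\sigma(F)$ is the canonical reduction system of $F$ and $\PA(F)$ is its set of pseudo-Anosov pieces.

\begin{lem}[Orbits of pieces]\label{lem:orbit}
Let $G\subset\PMod(\Sigma)$ be a subgroup preserving a curve simplex, and let $R$ be a piece which is not a pair of pants. Suppose that the $G$-orbit of $R$ has $m\geqslant 2$ elements. Then $m\leqslant g$, and $m<g$ unless $R$ is a one-holed torus.
\end{lem}

\begin{proof}
Remove from $\overline\Sigma$ the interiors of the $m$ pieces of the orbit. Suppose that some remaining component is a disc. It contains a cap, since no boundary component of a piece bounds a disc in $\Sigma$. As $G$ preserves each boundary component of $\Sigma$, it preserves this disc, and hence the unique piece of the orbit adjacent to it. This contradicts $m\geqslant 2$.

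So all the remaining components have $\chi\leqslant 0$, and $m|\chi(R)|\leqslant 2g-2$. If $|\chi(R)|\geqslant 2$, this gives $m<g$. Otherwise $R$ is a one-holed torus, and $\Sigma$ contains at most $g$ disjoint ones.
\end{proof}

\begin{prop}\label{prop:root}
Some positive power of $A_1A_3^{-1}$ is a multitwist.
\end{prop}

\begin{proof}
By Lemma \ref{lem:commuting}, $\A=\bigcup_{i\in\Odd}\sigma(A_i)$ is a curve simplex, and for $i\in\Odd$ the members of $\PA(A_i)$ are pieces of $\A$.

\step{Step 1. The set $\PA(A_i)$ does not depend on $i$.}
Let $E_i\subset H$ be the sum of the planes $H_1(R;\RR)$, where $R$ runs over the one-holed tori in $\PA(A_i)$. Disjoint one-holed tori give orthogonal symplectic planes. So $(E_i)$ is an equivariant family of symplectic subspaces, and the projectors of $E_1$ and $E_3$ commute. Lemma \ref{lem:key} gives $E_1=E_3$.

Suppose that $R\in\PA(A_1)\smallsetminus\PA(A_3)$. The set $\{i\in\Odd: R\in\PA(A_i)\}$ is nonempty and proper, so it has at least $r$ images under the permutations of $\Odd$. By (B2), the orbit of $R$ under the stabilizer of $\A$ in $\rho(\B_n)$ has at least $r\geqslant g$ elements. By Lemma \ref{lem:orbit}, $R$ is a one-holed torus. Its plane lies in $E_1$ and is orthogonal to $E_3$, which is impossible. Hence $\PA(A_1)\subset\PA(A_3)$, with equality by symmetry. By (B4), all the $\PA(A_i)$ equal one $\B_n$-invariant set $\PA$.

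\step{Step 2. The dilatations do not depend on $i$.}
Choose $N>0$ such that every $A_i^N$ preserves each $R\in\PA$, and so is pseudo-Anosov on it. Let $\Lambda_i$ be the set of pairs $(R,\F)$, where $R\in\PA$ and $\F$ is one of the two invariant projective measured foliations of $A_i^N|_R$. Let $\ell_i(R,\F)\neq0$ be the logarithm of the factor by which $A_i^N|_R$ multiplies the measure of $\F$. By Theorem \ref{thm:NT}.(iii), for each $R\in\PA$ there are nonzero integers $p,q$ such that
\begin{equation}\label{eq:powers}
(A_1^N|_R)^p=(A_3^N|_R)^q .
\end{equation}
So $\Lambda_1=\Lambda_3$, and by (B4) all the $\Lambda_i$ equal one finite $\B_n$-set $\Lambda$.

Consider the complex functions on $\Lambda$ which take opposite values at the two foliations of each $R$. They form a unitary representation of $\B_n$, in which $(\ell_i)$ is an equivariant family. This representation has one summand for each $\B_n$-orbit in $\PA$, of dimension the size of the orbit. That size is at most $\max(1,g)\leqslant r$, by Lemma \ref{lem:orbit} applied to the simplex of boundary curves of the members of $\PA$. By Corollary \ref{cor:unitary}, all the $\tau_i$ act in the same way. Since $\tau_1$ fixes $\ell_1$, so does $\B_n$, and therefore $\ell_3=\ell_1$.

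\step{Step 3. Conclusion.}
It follows that $p=q$ in \eqref{eq:powers}. So a power of $A_1A_3^{-1}$ is the identity on each $R\in\PA$. On the other pieces of $\A$, powers of both $A_1$ and $A_3$ are the identity. Hence a power of $A_1A_3^{-1}$ is a multitwist.
\end{proof}

\section{The action of $A_1A_3^{-1}$ on homology is unipotent}\label{sec:unipotent}

A complex structure $J$ on a real symplectic space is \emph{compatible} if $\omega(u,Jv)$ is a scalar product. A group commuting with $J$ and preserving $\omega$ is then unitary. Every finite group of symplectic maps commutes with some compatible $J$: apply the polar decomposition to the operator representing $\omega$ in an invariant scalar product.

\begin{prop}\label{prop:unipotent}
Let $\alpha_i$ be the action of $A_i$ on $H$. Then $\alpha_1\alpha_3^{-1}$ is unipotent.
\end{prop}

\begin{proof}
The operator $\alpha_i+\alpha_i^{-1}$ is self-adjoint for the intersection form $\omega$. So its generalized eigenspaces in $H\otimes\CC$ are mutually orthogonal and symplectic, and their projectors are polynomials in $\alpha_i^{\pm1}$. By Lemma \ref{lem:key} and (B4), the generalized eigenspace $H_t$ of eigenvalue $t$ is independent of $i$ and is $\B_n$-invariant. Writing $t=\lambda+\lambda^{-1}$, the eigenvalues of each $\alpha_i$ on $H_t$ lie in $\{\lambda,\lambda^{-1}\}$.

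Suppose that $\alpha_1\alpha_3^{-1}$ is not unipotent on some $H_t$. Then $\lambda^2\neq1$, and $\lambda^2$ or $\lambda^{-2}$ is an eigenvalue of $\alpha_1\alpha_3^{-1}$. Multitwists act unipotently, so $\lambda$ is a root of unity by Proposition \ref{prop:root}. Thus $t$ is real, $|t|<2$, and $H_t=V\otimes\CC$ for a $\B_n$-invariant symplectic subspace $V\subset H$. From now on we restrict the $\alpha_i$ to $V$. We will show that they preserve a compatible complex structure.

\step{Step 1. Counting dimensions.}
For $X\subset\Odd$, let $V_X\subset H_t$ be the joint generalized eigenspace on which $\alpha_i$ has eigenvalue $\lambda$ for $i\in X$ and $\bar\lambda=\lambda^{-1}$ for $i\in\Odd\smallsetminus X$. By (B2) and complex conjugation, $\dim V_X=d_{|X|}$ for integers satisfying $d_k=d_{r-k}$. By assumption $d_k\neq0$ for some $0<k<r$.

At least $2r-2$ subsets $X$ have cardinality $k$ or $r-k$. Indeed, there are $2\binom rk\geqslant 2r$ of them if $2k\neq r$, and $\binom rk\geqslant\binom r2\geqslant 2r-2$ if $2k=r\geqslant 4$. Since $\dim H\leqslant 2r$, this has two consequences.
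\begin{itemize}
\item Every $V_X$ has dimension at most $1$, since any $d_j\geqslant 2$ would require at least four further dimensions. In particular the $\alpha_i$ are diagonalizable on $H_t$.
\item The multiplicity of $t$ as an eigenvalue of an integer matrix acting on $H$ exceeds $\frac12\dim H$. So the algebraic integer $t$ has no other Galois conjugate, and $t\in\{-1,0,1\}$.
\end{itemize}
Therefore $\alpha_i^2=-1$ for all $i$, or $\alpha_i^3=\pm1$ for all $i$.

\step{Step 2. An invariant complex structure.}
At most one compatible $J$ on $V$ commutes with all the $\alpha_i$, $i\in\Odd$. Indeed, such a $J$ acts on each line $V_X$ by $\pm\sqrt{-1}$, and the condition $\omega(\bar v,Jv)>0$ determines the sign.

Let $j$ be even. By Theorem \ref{thm:coxeter}, applied modulo $\pm1$, the element $\alpha_j$ and its one or two neighbours $\alpha_{j\pm1}$ generate a finite group. The remaining $\alpha_i$ with $i\in\Odd$ have finite order, and they commute with this group and with each other. So $\alpha_j$ and all the $\alpha_i$, $i\in\Odd$, generate a finite group, which commutes with a compatible $J$. By uniqueness, $J$ does not depend on $j$.

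Thus $\B_n$ acts unitarily on $(V,J)$, whose complex dimension is at most $r$. By Corollary \ref{cor:unitary}, $\alpha_1=\alpha_3$ on $V$, contrary to our assumption.
\end{proof}

\section{Two applications of the Lefschetz formula}\label{sec:lefschetz}

Let $S$ be a compact connected oriented surface of genus $h$, and let $\overline S$ be the capped surface. We use two facts about the Lefschetz number $L$ of an orientation-preserving diffeomorphism $f$ of $S$.
\begin{itemize}
\item[(L1)] If $f$ preserves each boundary component, then $L(f)=\chi(S)+2h-\tr\big(f\,|\,H_1(\overline S;\RR)\big)$. This holds because $f$ acts trivially on $H_0(S)$, on $H_2(S)$ and on the kernel of the surjection $H_1(S)\to H_1(\overline S)$.
\item[(L2)] If $f$ has finite order and is not the identity, then $L(f)\geqslant 0$. This holds because $f$ is an isometry of some metric, so that its fixed points are interior, isolated and of index $+1$.
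\end{itemize}

\subsection{Roots of multitwists}

\begin{prop}[Criterion for being a multitwist]\label{prop:criterion}
If $F\in\PMod(\Sigma)$ acts unipotently on $H$ and has a positive power which is a multitwist, then $F$ is a multitwist.
\end{prop}

\begin{proof}
By Theorem \ref{thm:NT}.(ii), $F$ has a representative $f$ which permutes annuli around the curves of $\sigma(F)$ and has finite order on the union of the pieces. The circles between annuli and pieces contribute $0$ to $L(f)$, since an invariant one keeps its orientation. By Mayer--Vietoris, $L(f)$ is thus the sum of the Lefschetz numbers of the invariant annuli and the invariant pieces. An invariant annulus contributes $0$ or $2$. By (L1) and (L2),
\[
\sum_{R}\chi(R)=\chi(\Sigma)=L(f)\geqslant\sum_{R\,:\,f|_R=\mathrm{id}}\chi(R),
\]
where $R$ runs over the pieces. Every $\chi(R)$ is negative, so $f$ is the identity on every piece.
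\end{proof}

Propositions \ref{prop:root}, \ref{prop:unipotent} and \ref{prop:criterion}, together with (B1), give the following.

\begin{cor}\label{cor:multitwist}
For $|i-j|\geqslant 2$, the mapping class $A_iA_j^{-1}$ is a multitwist.\qed
\end{cor}

\subsection{Multitwists satisfying the braid relation}

\begin{prop}[Braided multitwists, cf.\ {[DP]}]\label{prop:braided}
Let $U,U'\in\PMod(\Sigma)$ be multitwists with $UU'U=U'UU'$. Assume that some mapping class of infinite order commutes with both. Then
\[
U=T_{a_1}^{\varepsilon_1}\cdots T_{a_m}^{\varepsilon_m}\,M,\qquad
U'=T_{c_1}^{\varepsilon_1}\cdots T_{c_m}^{\varepsilon_m}\,M,
\]
where $m\geqslant0$, $\varepsilon_k=\pm1$, $I(a_k,c_k)=1$, $I(a_k,c_l)=0$ for $k\neq l$, and $M$ is a multitwist along the curves common to $U$ and $U'$.
\end{prop}

\begin{proof}
We begin as in [DP]. A curve of $U$ which crosses no curve of $U'$ is fixed by $UU'$. Since $UU'$ conjugates $U$ to $U'$, it is also a curve of $U'$, with the same exponent. The same holds with $U$ and $U'$ exchanged. These curves make up $M$.

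Put the curves of $U$ and $U'$ in minimal position, and let $\Gamma$ be a connected component of the union of those not in $M$. Let $S$ be a regular neighbourhood of $\Gamma$ together with its complementary discs. Then $\chi(S)<0$, the curves of $\Gamma$ fill $S$, and the other curves are disjoint from $S$. Let $h$ be the genus of $S$ and $s$ its number of boundary components. We have $s\geqslant 1$: otherwise the curves of $U$ and $U'$ would fill $\Sigma$, and their common centralizer would be finite.

The restrictions $u,u'\in\PMod(S)$ of $U,U'$ are distinct multitwists satisfying the braid relation. The product $uu'$ conjugates $u$ to $u'$, so it is nontrivial. Its cube commutes with $u$ and $u'$, so it permutes the curves of $\Gamma$ and has finite order. By Theorem \ref{thm:NT}.(ii) and (L2), $L(uu')\geqslant 0$.

On $H_1(\overline S;\RR)$, write $u=1+x$ and $u'=1+y$. Then $x^2=y^2=0$, and $\rk x\leqslant h$ because the image of $x$ is isotropic. The braid relation reads $x+xyx=y+yxy$. Multiplying on the left by $x$ gives $xy+(xy)^2=0$, so $e=-xy$ is idempotent. Hence $\tr(uu')=2h-\rk e$, and (L1) gives
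\[
0\leqslant L(uu')=\chi(S)+\rk e\leqslant\chi(S)+h=2-h-s .
\]
As $s\geqslant 1$ and $\chi(S)<0$, this forces $h=s=1$ and $\rk e=1$.

So $S$ is a one-holed torus. In such a surface any two distinct curves cross, and $I(a,c)=|\omega(a,c)|$. Therefore $u=T_a^p$ and $u'=T_c^q$ for single curves $a$ and $c$, and
\[
1=\tr e=pq\,\omega(a,c)^2 .
\]
Thus $p=q=\pm1$ and $I(a,c)=1$. Each component $\Gamma$ gives one pair $(a_k,c_k)$.
\end{proof}

\section{Determination of the mapping classes $A_i$}\label{sec:end}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Assume that $\rho$ is not cyclic. Then $A_1\neq A_3$ by (B4), and $A_1\neq A_2$ by (B3). Put
\[
U_i=A_iA_5^{-1}\qquad(i=1,2,3).
\]
These are multitwists by Corollary \ref{cor:multitwist}. They commute with $A_5$ and satisfy the relations of $\B_4$. The multitwist $U_1$ is conjugate to $A_1A_3^{-1}\neq1$, so it has infinite order. Since $A_1$ and $A_5$ are conjugate and commute, $A_5$ has infinite order too. So Proposition \ref{prop:braided} applies to $(U_1,U_2)$ and to $(U_2,U_3)$. Let $m$ be the number of crossing pairs for $(U_1,U_2)$. We have $m\geqslant 1$ because $U_1\neq U_2$.

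\step{Step 1. The crossings between $\sigma(A_1)$, $\sigma(A_2)$ and $\sigma(A_3)$.}
A curve of $\sigma(U_2)$ which does not cross $\sigma(U_3)$ belongs to $\sigma(U_3)$, by Proposition \ref{prop:braided}. It then does not cross $\sigma(U_1)$, because $U_1$ and $U_3$ commute. By symmetry, a curve of $\sigma(U_2)$ crosses $\sigma(U_1)$ if and only if it crosses $\sigma(U_3)$.

By Lemma \ref{lem:commuting}, for $i\leqslant 3$ the sets $\sigma(U_i)$ and $\sigma(A_i)$ differ only by curves of $\sigma(A_5)$, and no curve of $\sigma(A_5)$ crosses any of these six sets. So the crossing pairs among $\sigma(A_1),\sigma(A_2),\sigma(A_3)$ are the same as those among $\sigma(U_1),\sigma(U_2),\sigma(U_3)$.

\step{Step 2. The chain.}
Transport Step 1 by the powers of $D=\rho(\delta)$. For each $i\leqslant n-2$, crossing is a bijection between $m$ curves of $\sigma(A_i)$ and $m$ curves of $\sigma(A_{i+1})$, and matched curves meet once. For $2\leqslant i\leqslant n-2$, the curves of $\sigma(A_i)$ matched with $\sigma(A_{i-1})$ are those matched with $\sigma(A_{i+1})$. For $|i-j|\neq1$, the sets $\sigma(A_i)$ and $\sigma(A_j)$ do not cross. Following the bijections, we obtain $m$ chains of length $n-1$, with no crossing between different chains. Lemma \ref{lem:chains} gives $m(n-2)\leqslant 2g\leqslant n$, so $m=1$.

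Call this chain $(a_1,\dots,a_{n-1})$. Since $(a_i,a_{i+1})$ is the only crossing pair in $\sigma(A_i)\times\sigma(A_{i+1})$, we have $D(a_i)=a_{i+1}$ for $i\leqslant n-2$. For the same reason $A_5$, which commutes with $A_1$ and $A_2$, fixes $a_1$.

\step{Step 3. The direction of the transvection.}
Proposition \ref{prop:braided} now reads $U_1=T_{a_1}^\varepsilon M$ and $U_2=T_{a_2}^\varepsilon M$. Put $W=MA_5$. Then
\[
A_1=T_{a_1}^\varepsilon W,\qquad A_2=T_{a_2}^\varepsilon W,\qquad W(a_1)=a_1 .
\]
Conjugating the first equality by $D$ and comparing with the second shows that $W$ commutes with $D$. Conjugating by $D^{i-1}$, we conclude that
\[
A_i=T_{a_i}^\varepsilon W\quad\text{and}\quad W(a_i)=a_i\qquad(1\leqslant i\leqslant n-1).
\]
So $\rho$ is a transvection of a monodromy homomorphism. The existence statement is Lemma \ref{lem:chains}.
\end{proof}

\appendix
\section{Appendix: the classical results used}

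\subsection{Curve simplexes and multitwists}

The facts in this subsection can be found in [FaMa, Chapters 2, 3 and 6].

A \emph{curve simplex} $\A$ is a possibly empty set of curves, no two of which cross. Its \emph{pieces} are the components of the complement of an open tubular neighbourhood of $\A$, taken up to isotopy. They have negative Euler characteristic. Restriction $F\mapsto F|_R$ is a homomorphism from the stabilizer of a piece $R$ to $\Mod(R)$.

A \emph{multitwist} is a product $\prod_{a\in\A}T_a^{k_a}$ with all $k_a\neq0$; the identity is allowed. It determines its curves and their exponents. It acts on homology by $v\mapsto v+\sum k_a\,\omega(a,v)\,a$. A mapping class which fixes the curves and the pieces of a simplex, and restricts to the identity on each piece, is a multitwist along some of these curves.

A finite set of curves \emph{fills} a surface if every curve crosses one of them. By the Alexander method, its stabilizer in the mapping class group is then finite.

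\subsection{Nielsen--Thurston theory}

Call a curve simplex \emph{adapted} to $F\in\Mod(\Sigma)$ if some positive power of $F$ fixes each of its curves and pieces, and restricts on each piece to the identity or to a pseudo-Anosov class.

\begin{thm}[see {[BiLuMc], [Iv], [FaMa, Chapters 7, 13 and 14]}]\label{thm:NT}
\mbox{}
\begin{itemize}
\item[(i)] Every $F$ has a smallest adapted simplex $\sigma(F)$, its \emph{canonical reduction system}. For a multitwist this is its set of curves. Let $\PA(F)$ be the set of pieces of $\sigma(F)$ on which a power of $F$ is pseudo-Anosov; none of them is a pair of pants. A curve with finite $F$-orbit does not cross $\sigma(F)$, and is not a non-peripheral curve of a member of $\PA(F)$.
\item[(ii)] If a positive power of $F$ is a multitwist, then $F$ has a representative which preserves a tubular neighbourhood of $\sigma(F)$ and has finite order outside it. In particular, a class of finite order has a representative of finite order.
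\item[(iii)] A pseudo-Anosov class fixes exactly two projective measured foliations, and multiplies their measures by $\mu$ and $\mu^{-1}$ for some $\mu>1$. If two pseudo-Anosov classes $F,G$ commute, then $F^p=G^q$ for some nonzero integers $p,q$.
\end{itemize}
\end{thm}

Being canonical, $\sigma$ and $\PA$ satisfy $\sigma(GFG^{-1})=G\sigma(F)$ and $\PA(GFG^{-1})=G\PA(F)$. We use the following well-known consequence.

\begin{lem}[Commuting mapping classes]\label{lem:commuting}
Let $F_1,\dots,F_k$ commute pairwise. Then $\A=\bigcup_j\sigma(F_j)$ is a curve simplex. The members of $\PA(F_j)$ are pieces of $\A$, and a power of $F_j$ is the identity on the other pieces. Moreover $\sigma(F_1F_2^{\pm1})\subset\sigma(F_1)\cup\sigma(F_2)$.
\end{lem}

\begin{proof}
Each $F_j$ permutes the finite set $\A$, so the first two assertions follow from (i). For the last, take $k=2$. On each piece of $\A$, suitable powers of $F_1$ and $F_2$ commute, and each is trivial or pseudo-Anosov. By (iii), a power of $F_1F_2^{\pm1}$ is trivial or pseudo-Anosov there. So $\A$ is adapted to $F_1F_2^{\pm1}$.
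\end{proof}

\subsection{Two finite quotients of $\B_4$}

\begin{thm}[Coxeter {[Cx]}]\label{thm:coxeter}
The quotient of $\B_4$ by the relations $\tau_i^k=1$ is finite for $k=2$ and for $k=3$, of order $24$ and $648$ respectively.
\end{thm}

\section*{References}

\begin{description}
\item[{[ArSo]}] J. Aramayona, J. Souto, \emph{Homomorphisms between mapping class groups}, Geom. Topol. \textbf{16} (2012), 2285--2341.
\item[{[BiLuMc]}] J. Birman, A. Lubotzky, J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. \textbf{50} (1983), 1107--1120.
\item[{[Ca]}] F. Castel, \emph{Geometric representations of the braid groups}, arXiv:1104.3698; Ast\'erisque \textbf{378} (2016).
\item[{[ChMu]}] L. Chen, A. Mukherjea, \emph{From braid groups to mapping class groups}, arXiv:2011.13020.
\item[{[CpSa]}] N. Caplinger, N. Salter, \emph{Totally symmetric sets in the general linear group}, preprint (2022).
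\item[{[Cx]}] H.S.M. Coxeter, \emph{Factor groups of the braid group}, Proc. Fourth Canadian Math. Congress (Banff, 1957), Univ. of Toronto Press (1959), 95--122.
\item[{[DeMu]}] P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.
\item[{[DP]}] R. De Pool, \emph{Braided multitwists}, arXiv:2401.06026.
\item[{[FaMa]}] B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Math. Series \textbf{49} (2012).
\item[{[Fo]}] E. Formanek, \emph{Braid group representations of low degree}, Proc. London Math. Soc. \textbf{73} (1996), 279--322.
\item[{[Iv]}] N.V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monographs \textbf{115}, Amer. Math. Soc. (1992).
\item[{[KoMa]}] K. Kordek, D. Margalit, \emph{Homomorphisms of commutator subgroups of braid groups}, arXiv:1910.06941.
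\item[{[Kz]}] M. Korkmaz, \emph{Low-dimensional linear representations of mapping class groups}, arXiv:1104.4816.
\end{description}

\end{document}
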